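# UNIFORM SIGNATURE BOUNDS FOR EVEN 4–MANIFOLDS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We bound the signature of a smooth 4–manifold with even intersection form in terms of $\min(b^+,b^-)$ alone, for classes of fundamental groups whose abelianizations have arbitrarily many summands of even order. These include all groups generated by involutions and all free products of groups with bounded 2–torsion in their first homology. The same method bounds the signature of an arbitrary 4–manifold in terms of $\min(b^+,b^-)$ and the largest genus of a component of a characteristic surface with trivial normal bundle.

## 1. Introduction

This paper concerns the even forms which occur on smooth 4–manifolds with a large amount of 2–torsion in their first homology. Manifolds are closed, connected, oriented and smooth unless we say otherwise. By Donaldson's Theorem [Do] and the classification of indefinite forms, an even intersection form can be written as
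$$Q=pE_8\oplus qH,$$
where $E_8$ is negative definite. Thus the signature is $\tau=-8p$, and $q=\min(b^+,b^-)$. The central problem is the $\frac54$–conjecture (see [Bo], [LL]).

**Conjecture:** Every 4–manifold with even intersection form satisfies $|p|\le q$.

Connected sums of Enriques surfaces and copies of $S^2\times S^2$ realize all the forms that it allows. Furuta [Fu] proved the conjecture for spin manifolds, and his bound was refined in [HLSX]. If the 2–primary torsion of $H_1(X;\mathbb Z)$ has $t$ cyclic summands and $p\ne0$, Bohr [Bo] showed that $|p|\le q+t-1$. He also proved the conjecture for finite and abelian fundamental groups. Lee and Li [LL] proved it when this torsion is cyclic or $\mathbb Z_2\oplus\mathbb Z_2$.

These results come from applying Furuta's method to a spin cover, and they deteriorate as the first Betti number of that cover grows. This happens already for the groups $\mathbb Z_2*\dots*\mathbb Z_2$ of the extremal examples. For these groups, the estimates do not show that only finitely many forms occur with a given $q$.

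We obtain bounds which do not depend on $t$. Our main result (Theorem 3 and Corollary 1) gives
$$|p|\le C(q,N)$$
whenever $\pi_1(X)$ is a free product of *any number* of groups, each having 2–primary torsion of order at most $N$ in its abelianization. For groups generated by involutions, such as Coxeter groups, we get a bound depending on $q$ alone (Corollary 2). There is also a criterion in terms of cup products (Corollary 3). These results apply to topological manifolds whose spin double cover is smoothable (Example 1).

The idea is to use many covers of bounded degree simultaneously, although none of them need be spin. They correspond to the low–dimensional faces of a cube whose vertices are $\mathrm{Spin}^c$ structures with torsion Chern class, and charge conjugation acts on this cube by the antipodal map. In Section 2, we turn this into a Borsuk–Ulam theorem whose constant does not depend on the dimension of the cube (Theorem 1). The local input is Carlsson's solution of the Segal conjecture [Ca]. Its use for Borsuk–Ulam theorems with a fixed group goes back to Bartsch [Ba].

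Section 3 contains the applications to even 4–manifolds. In Section 4, we apply Theorem 1 to branched covers and obtain a bound for arbitrary intersection forms and fundamental groups (Theorem 4). Branched covers were used for genus estimates in [KM] and [Br], and families of monopole equations attached to configurations of surfaces appear in [Ko].

We do not prove the $\frac54$–conjecture. Our constants are not explicit, and Section 3 needs a hypothesis on the fundamental group.

A proof of the full conjecture was claimed by Kim [Ki1], [Ki2]. The argument of the preprint [Ki1] breaks down in its Corollary 2.1. The spinors selected there satisfy $Jv=iv$, so the quadratic term sends them to $J$–invariant forms, whereas the argument needs anti–invariant ones. I have not examined the journal version [Ki2], whose abstract describes a different method, and the later paper [Ha] still treats the statement as a conjecture. Nothing below depends on Kim's work. The full conjecture would give the bounds of Section 3 with $C=q$, but it says nothing about Theorem 1 or about Theorem 4 for odd forms.

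## 2. A Borsuk–Ulam theorem

Let $N\ge2$ be a power of two, and let $\mu_N\subset S^1$ be the group of $N$–th roots of unity. Let $P_1,\dots,P_m$ be abelian groups of order dividing $N$, and let $c$ be a character of $P=\prod_iP_i$. For $I\subset\{1,\dots,m\}$, we write
$$P_I=\prod_{i\in I}P_i,\qquad P^I=\prod_{i\notin I}P_i .$$
Put $A=\mu_N\times P$. Let $G=A\cup jA$ be the extension of $\mathbb Z_2$ by $A$ defined by
$$j^2=(-1,1),\qquad j(z,g)j^{-1}=(z^{-1}c(g),g).\tag{1}$$
Then $G/\mu_N=P\times\mathbb Z_2$. We denote the sign representation of $G/A$ by $\sigma$. For a character $\chi$ of $P$, let $\mathbb C_\chi$ be the representation $(z,g)\mapsto z\chi(g)$ of $A$.

**Definition 1:** *A* **spinor representation** *is a finite–dimensional Hermitian vector space with an isometric action of $G$, such that $A$ acts complex linearly, $\mu_N$ acts by scalar multiplication, and $j$ acts antilinearly.*

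If $v$ spans a copy of $\mathbb C_\chi$ in a spinor representation, then $jv$ spans a copy of $\mathbb C_{\chi'}$, where $\chi'=c^{-1}\chi^{-1}$. The two vectors are independent because $j^2=-1$. Their span is a spinor representation $\mathbb H_\chi\cong\mathbb H_{\chi'}$ which depends only on $\chi$. Every spinor representation is therefore a sum of the $\mathbb H_\chi$, with multiplicities determined by its restriction to $A$. We set
$$D=\bigoplus_\chi\mathbb H_\chi,\qquad\text{so that}\qquad D|_A=2\bigoplus_\chi\mathbb C_\chi .$$

We work with genuine equivariant spectra, and use [LMS] as a reference for the Wirthmüller isomorphism, geometric fixed points and Atiyah duality. Let $M$ be the mod 2 Moore spectrum with trivial action. We need the Segal conjecture in the following form ([Ca], see also [AHJM]): *for a finite 2–group $\Pi$, the map $M\to F(E\Pi_+,M)$ is an equivalence of $\Pi$–spectra.*

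**Lemma 1:** *Let $R\neq0$ and $W$ be real representations of a finite 2–group $\Pi$. For all integers $i$ and $k\ge0$, there is a $k'\ge k$ such that the map*
$$\pi_i^\Pi(S^{W-k'R}\wedge M)\longrightarrow\pi_i^\Pi(S^{W-kR}\wedge M)$$
*induced by the inclusion $kR\subset k'R$ is zero.*

*Proof.* Put $E=S^W\wedge M$. Since $S^W$ is invertible, the Segal conjecture gives $E\simeq F(E\Pi_+,E)$. The space $S^{\infty R}$ is contractible if we forget the action. Hence
$$[S^{\infty R},E]^\Pi_*=[E\Pi_+\wedge S^{\infty R},E]^\Pi_*=0 .$$
By the Milnor sequence, the groups in the statement have inverse limit zero. They are finitely generated and annihilated by 4, hence finite. In a tower of finite groups, the images in a given term stabilize to the image of the inverse limit, and the assertion follows. □

The next Lemma arranges subgroups of bounded index in $A$ on a sphere.

**Lemma 2:** *Suppose $m>q\ge0$. There is a centrally symmetric convex polytope $Z\subset\mathbb R^{q+1}$ with non–empty interior, together with subgroups $K_e\subset A$ indexed by its non–empty proper faces $e$, such that:*

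1. *if $e'\subset e$, then $K_{e'}\supset K_e$;*
2. *$jK_ej^{-1}=K_{-e}$;*
3. *$K_e=\{(\chi_e(g)^{-1},g)\mid g\in P^{I(e)}\}$ for a character $\chi_e$ of $P$ and a set $I(e)$ with at most $q$ elements.*

*Proof.* Choose vectors $v_1,\dots,v_m\in\mathbb R^{q+1}$, any $q+1$ of which are linearly independent. Let $Z$ be the image of the cube $[-1,1]^m$ under $t\mapsto\sum t_iv_i$.

A proper face $e$ is the set on which some linear form $\xi\ne0$ attains its maximum. Its preimage is the face of the cube with sign vector $\epsilon_i(e)=\operatorname{sign}\xi(v_i)$, so this sign vector depends only on $e$. The set $I(e)=\{i\mid\epsilon_i(e)=0\}$ has at most $q$ elements. If $e'\subset e$, then $\epsilon_i(e')=\epsilon_i(e)$ for all $i\notin I(e)$. Also $\epsilon(-e)=-\epsilon(e)$.

Let $\chi_e$ be trivial on $P_i$ if $\epsilon_i(e)\ge0$, and equal to $c^{-1}$ on $P_i$ if $\epsilon_i(e)<0$. Define $K_e$ by the formula in 3. Property 1 follows from the description of the sign vectors. On $P^{I(e)}$ we have $\chi_e\chi_{-e}=c^{-1}$, and so property 2 follows from (1). □

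We can now prove the main technical result. Its constant depends neither on $m$ nor on the total dimension of $W$.

**Theorem 1:** *For all $q$, $N$ and $B$, there is a number $k_0=k_0(q,N,B)$ with the following property. Let $G$ be as above, and let $W=W_0\otimes\sigma$, where $W_0$ is a real representation of $P$ such that*
$$\dim W_0^P=q,\qquad \dim W_0^{P^I}\le B\quad\text{whenever } |I|\le q .$$
*If $k\ge k_0$ and $U$ is any representation of $G$, then there is no pointed $G$–map*
$$f:S^{kD\oplus U}\longrightarrow S^{W\oplus U}$$
*whose restriction to the $A$–fixed points is the inclusion $S^{U^A}\to S^{q\sigma\oplus U^A}$.*

*Proof.* Adding trivial factors $P_i$ does not change the hypotheses, so we can assume $m>q$. Take $Z$ from Lemma 2. Let $G$ act on the sphere $\Sigma=\partial Z$ through $G/A$, by the antipodal map.

*Step 1: A space which localizes to the faces.* Let $\rho$ be the real regular representation of $G$, and let $\rho_e$ be the orthogonal complement of $\rho^{K_e}$ in $\rho$. This is a representation of $A$. For a subgroup $A'\subset A$, we have $\rho_e^{A'}=0$ exactly when $A'\supset K_e$. Thus $S^{\infty\rho_e}$ is the space which defines geometric $K_e$–fixed points: for every $A$–spectrum $E$,
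$$\pi_i^A(S^{\infty\rho_e}\wedge E)=\pi_i^{A/K_e}(\Phi^{K_e}E).\tag{2}$$

By Lemma 2, we have $j\rho_e=\rho_{-e}$, and $\rho_{e'}\supset\rho_e$ if $e'\subset e$. Hence
$$L_r=\bigcup_{\dim e\le r}e_+\wedge S^{\infty\rho_e}\ \subset\ \Sigma_+\wedge S^{\infty\rho}$$
is a pointed $G$–space. It is obtained from $L_{r-1}$ by attaching the spaces $e_+\wedge S^{\infty\rho_e}$ with $\dim e=r$ along $(\partial e)_+\wedge S^{\infty\rho_e}$. Since $j$ exchanges the distinct faces $e$ and $-e$,
$$L_r/L_{r-1}\cong\bigvee_{\{e,-e\},\ \dim e=r}G_+\wedge_A\left(S^r\wedge S^{\infty\rho_e}\right).\tag{3}$$
The space $L=L_q$ contains $\Sigma_+$, and $L^A=\Sigma_+$.

*Step 2: Uniform vanishing.* Let $\alpha=(q+1)\sigma-1$, and consider the groups
$$T_r(k)=\pi_\alpha^G(L_r\wedge S^{W-kD}\wedge M),\qquad T_{-1}(k)=0 .$$
For $k'\ge k$, the inclusion $kD\subset k'D$ induces maps $T_r(k')\to T_r(k)$. By (3), the Wirthmüller isomorphism and (2), there are exact sequences compatible with these maps,
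$$T_{r-1}(k)\longrightarrow T_r(k)\longrightarrow\bigoplus_{\{e,-e\},\ \dim e=r}\pi_{q-r}^{A/K_e}\left(S^{W^{K_e}-kD^{K_e}}\wedge M\right).\tag{4}$$

The data in the last term are bounded:

- The group $A/K_e\cong\mu_N\times P_{I(e)}$ has order at most $N^{q+1}$.
- The representation $W^{K_e}=W_0^{P^{I(e)}}$ has dimension at most $B$.
- The representation $D^{K_e}$ contains two copies of $\mathbb C_\chi$ for each $\chi$ agreeing with $\chi_e$ on $P^{I(e)}$, and nothing else. It is non–zero and has real dimension at most $4N^q$.

So the triples $(A/K_e,W^{K_e},D^{K_e})$ belong to a finite list of isomorphism classes which depends only on $q$, $N$ and $B$.

Apply Lemma 1 to this list, in the degrees $0,\dots,q$. We obtain a function $\lambda:\mathbb N\to\mathbb N$ with $\lambda(k)\ge k$, depending only on $q$, $N$ and $B$, such that the map from level $\lambda(k)$ to level $k$ vanishes on the last term of (4). The image of $T_r(\lambda(k))$ in $T_r(k)$ therefore comes from $T_{r-1}(k)$.

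By induction on $r$, the map $T_r(\lambda^{r+1}(k))\to T_r(k)$ is zero, where $\lambda^{r+1}$ is the $(r+1)$–fold iterate. Put $k_0=\lambda^{q+1}(0)$. We have shown that
$$T_q(k)\longrightarrow T_q(0)\quad\text{is zero for all } k\ge k_0.\tag{5}$$

*Step 3: A class which survives.* Suppose that $f$ exists. It defines a class $[f]\in\pi_0^G(S^{W-kD})$, and $\Phi^A[f]$ is the inclusion $a:S^0\to S^{q\sigma}$. The boundary map
$$S^{(q+1)\sigma}\cong Z/\Sigma\longrightarrow S^1\wedge\Sigma_+$$
defines the fundamental class $[\Sigma]\in\pi_\alpha^G(\Sigma_+)$. Multiply $[\Sigma]$ by $[f]$ and by the bottom cell of $M$, and include $\Sigma_+$ into $L$. This gives an element $x\in T_q(k)$.

Since $D^A=0$ and $L^A=\Sigma_+$, geometric $A$–fixed points give a homomorphism
$$\Phi^A:T_q(k)\longrightarrow\pi_\alpha^{\mathbb Z_2}(\Sigma_+\wedge S^{q\sigma}\wedge M)\cong[\Sigma_+,S^{q\sigma}\wedge M]^{\mathbb Z_2}$$
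which factors through $T_q(0)$. The isomorphism is Atiyah duality for the sphere $\Sigma$, whose stable tangent bundle is $(q+1)\sigma-1$. It takes $\Phi^A(x)$ to the composite
$$\Sigma_+\longrightarrow S^0\xrightarrow{\ a\ }S^{q\sigma}\longrightarrow S^{q\sigma}\wedge M .$$
In mod 2 Borel cohomology, this composite pulls the product of the Thom class of $q\sigma$ and the bottom class of $M$ back to
$$w_1^q\in H^q(\Sigma/\mathbb Z_2;\mathbb Z_2)=H^q(\mathbb{RP}^q;\mathbb Z_2).$$
This class is non–zero. Hence $x$ has non–zero image in $T_q(0)$, and (5) implies $k<k_0$. □

## 3. Signature estimates for even 4–manifolds

In this section, we apply Theorem 1 to the monopole map of an abelian cover. The first statement allows actions with fixed points, as these will occur in Section 4.

**Proposition 1:** *Let $P=\prod P_i$ be as in Section 2, and let it act by orientation preserving isometries on a Riemannian 4–manifold $Y$. Assume the following.*

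1. *There is a $P$–equivariant $\mathrm{Spin}^c$ structure whose determinant is the product bundle $Y\times\mathbb C$, with $P$ acting on $\mathbb C$ by a character.*
2. *The equivariant index of its Dirac operator is $p$ times the regular representation, where $p\ge0$.*
3. *We have $\dim H^+(Y)^P=q$, and $\dim H^+(Y)^{P^I}\le B$ whenever $|I|\le q$.*

*Then $p<2k_0(q,N,B)$.*

*Proof.* The trivialization of the determinant reduces the $\mathrm{Spin}^c$ structure to a spin structure. Let $j$ be the resulting quaternionic structure on the spinor bundles $S^\pm$.

An element $g\in P$ multiplies the trivialization by a scalar. Therefore $jgj^{-1}=c(g)g$ on spinors, where $c$ is the character in assumption 1 or its inverse. So $\mu_N$, $P$ and $j$ define an action of the group $G$ given by (1). On differential forms, we let $\mu_N$ act trivially, $P$ act geometrically, and $j$ act by $-1$.

Consider the monopole map based at the spin connection,
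$$\operatorname{im}d^*\oplus\Gamma(S^+)\longrightarrow\Omega^+\oplus\Gamma(S^-),\qquad(a,\phi)\longmapsto\left(d^+a+i(\phi\phi^*)_0,\ \mathcal D\phi+ia\cdot\phi\right).$$
Here $\mathcal D$ is the Dirac operator, and $a$ is a real coexact 1–form. This is the restriction of the map of [BF] to a single fibre over the Picard torus. In particular, preimages of bounded sets are bounded in the usual Sobolev completions ([BF], Proposition 3.1), whatever the value of $b_1(Y)$.

The map is $G$–equivariant. The operator $d^+$ is injective on $\operatorname{im}d^*$, and its cokernel is $W=H^+(Y)\otimes\sigma$. Finite–dimensional approximation ([Fu], [BF]; see [Br] for finite symmetries) thus gives a pointed $G$–map
$$S^{V'\oplus U_0}\longrightarrow S^{V''\oplus U_0\oplus W}.$$
Here $V'$ and $V''$ are spinor representations whose difference is the index of $\mathcal D$. The group $\mu_N$ acts trivially on $U_0$, and the restriction of the map to $S^{U_0}$ is the inclusion.

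By assumption 2, we have $V'-V''=p\bigoplus_\chi\mathbb C_\chi$ as representations of $A$. The discussion following Definition 1 shows that $V'$ contains $V''\oplus kD$, where $k=\lfloor p/2\rfloor$. Restricting to this subspace, we obtain a map as in Theorem 1, with $U=V''\oplus U_0$. Hence $k<k_0$. □

Now let $X$ be a 4–manifold, and let $P$ be the 2–primary torsion subgroup of $H_1(X;\mathbb Z)$. Suppose that we have chosen a retraction $H_1(X;\mathbb Z)\to P$ and a decomposition $P=P_1\oplus\dots\oplus P_m$. We denote by $X_I\to X$ the cover defined by $\pi_1(X)\to P\to P_I$. In general, these covers are not spin.

**Theorem 2:** *For all $q$, $N$ and $\beta$, there is a constant $C(q,N,\beta)$ with the following property. Suppose that $X$ has intersection form $pE_8\oplus qH$, that $|P_i|\le N$ for all $i$, and that*
$$b_1(X_I)\le|P_I|\,(b_1(X)+\beta)\quad\text{whenever } |I|\le q .$$
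*Then $|p|\le C(q,N,\beta)$.*

*Proof.* We can assume that $N\ge2$ is a power of two. Orient $X$ so that $p\ge0$ and $b^+(X)=q$. Let $Y\to X$ be the cover with group $P$, and give it the pullback of a metric on $X$. We check the assumptions of Proposition 1.

Since the form is even, $w_2(X)$ is the reduction of a torsion class in $H^2(X;\mathbb Z)$ ([Bo], Remark 1). This class can be chosen 2–primary. By the Universal Coefficient Theorem, it is then the Chern class of the flat line bundle associated with a character of $P$. Choose a $\mathrm{Spin}^c$ structure on $X$ with this determinant. Its pullback to $Y$ satisfies assumption 1.

The multiplicity of any character of $P$ in the index on $Y$ is the index of the Dirac operator on $X$ twisted by a flat line bundle. This index is $-\tau(X)/8=p$, which gives assumption 2.

Finally, $H^+(Y)^{P^I}=H^+(X_I)$. The number $1-b_1+b^+$ is half the sum of the Euler characteristic and the signature, so it is multiplicative under finite covers. For $|I|\le q$, we obtain
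$$b^+(X_I)=|P_I|\,(1-b_1(X)+q)-1+b_1(X_I)\le N^q(q+1+\beta).$$
Proposition 1 therefore applies with $B=N^q(q+1+\beta)$. □

The hypothesis on the covers holds as soon as the first homology splits into pieces of bounded torsion, each carried by a subgroup. We write $\mathbb Z_{(2)}$ for the integers localized at 2.

**Theorem 3:** *For all $q$ and $N$, there is a constant $C(q,N)$ with the following property. Let $X$ have intersection form $pE_8\oplus qH$. Suppose there are finitely generated groups $\Gamma_1,\dots,\Gamma_m$ and homomorphisms $\Gamma_i\to\pi_1(X)$ such that*

1. *the induced map $\bigoplus_iH_1(\Gamma_i;\mathbb Z_{(2)})\to H_1(X;\mathbb Z_{(2)})$ is an isomorphism, and*
2. *the torsion subgroup of each $H_1(\Gamma_i;\mathbb Z_{(2)})$ has order at most $N$.*

*Then $|p|\le C(q,N)$. In particular, the bound does not depend on $m$.*

*Proof.* Choose splittings $H_1(\Gamma_i;\mathbb Z_{(2)})=P_i\oplus\mathbb Z_{(2)}^{r_i}$ with $P_i$ finite. By assumption 1, they determine a retraction of $H_1(X;\mathbb Z)$ onto $P=\bigoplus P_i$, and $\sum r_i=b_1(X)$. Under this retraction, $\Gamma_i$ maps into $P_i$.

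In each $\Gamma_i$, choose at most $\log_2N$ elements whose integral homology classes are torsion and generate $P_i$. We call these the torsion generators. Choose $r_i$ further elements which, together with the torsion generators, generate $H_1(\Gamma_i;\mathbb Z_2)$. We regard all these elements as loops in $X$, based at a point $x$.

Fix $I$ with $|I|\le q$, and let $F\subset X_I$ be the fibre over $x$. The ring $\Lambda=\mathbb Z_{(2)}[P_I]$ is local with residue field $\mathbb Z_2$, because $P_I$ is a 2–group. Consider the finitely generated $\Lambda$–module
$$\mathcal M=H_1(X,x;\Lambda)=H_1(X_I,F;\mathbb Z_{(2)}),$$
which contains $H_1(X_I;\mathbb Z_{(2)})$. Since $H_0(X,x;\Lambda)=0$, we have $\mathcal M\otimes_\Lambda\mathbb Z_2=H_1(X;\mathbb Z_2)$. By Nakayama's Lemma, $\mathcal M$ is generated over $\Lambda$ by lifts of the chosen loops.

If $i\notin I$, then $\Gamma_i\to\pi_1(X)$ factors through $\pi_1(X_I)$. The torsion generators of such a $\Gamma_i$ therefore lift to closed loops of finite order in homology. At most $b_1(X)+q\log_2N$ generators remain, and so
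$$b_1(X_I)\le\dim_{\mathbb Q}(\mathcal M\otimes\mathbb Q)\le|P_I|\,(b_1(X)+q\log_2N).$$
Now apply Theorem 2 with $\beta=q\log_2N$. □

**Corollary 1:** *Suppose $X$ has intersection form $pE_8\oplus qH$ and $\pi_1(X)=\Gamma_1*\dots*\Gamma_m$. If the 2–primary torsion of each $H_1(\Gamma_i;\mathbb Z)$ has order at most $N$, then $|p|\le C(q,N)$. The same holds for any graph product of the $\Gamma_i$.*

*Proof.* The abelianization of a free product or a graph product is the direct sum of the abelianizations of the factors, so Theorem 3 applies. □

**Corollary 2:** *For each $q$, only finitely many forms $pE_8\oplus qH$ are realized by 4–manifolds whose fundamental group is generated by involutions.*

*Proof.* The group $H_1(X;\mathbb Z)$ is a vector space over $\mathbb Z_2$, and it has a basis represented by involutions in $\pi_1(X)$. Let the $\Gamma_i$ be the subgroups generated by these involutions. Theorem 3 gives $|p|\le C(q,2)$. □

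If there is no torsion of order 4, the hypothesis of Theorem 2 can also be checked in the cohomology ring.

**Corollary 3:** *Let $X$ have intersection form $pE_8\oplus qH$, and suppose that $H_1(X;\mathbb Z)$ is finite and has no element of order 4. Assume that $H^1(X;\mathbb Z_2)$ has a basis $a_1,\dots,a_m$ such that each map*
$$a_i\cup\,\cdot\ :H^1(X;\mathbb Z_2)\longrightarrow H^2(X;\mathbb Z_2)$$
*has rank at most $d$. Then $|p|\le C(q,2,qd)$.*

*Proof.* Decompose $P$ according to the dual basis. For $a\in H^1(X;\mathbb Z_2)$, let $\mathbb Z^a$ be the associated local system of infinite cyclic groups. Then $b_1(X_I)$ is the sum of the ranks of the groups $H^1(X;\mathbb Z^a)$, where $a$ runs over the span of the $a_i$ with $i\in I$.

Reduction modulo 2 embeds $H^1(X;\mathbb Z^a)\otimes\mathbb Z_2$ in the kernel of the twisted Bockstein $u\mapsto u^2+a\cup u$. The linear map $u\mapsto u^2$ is injective by the assumption on $H_1(X;\mathbb Z)$. Hence $a\cup\cdot$ is injective on this kernel. The kernel thus has dimension at most the rank of $a\cup\cdot$, which is at most $|I|d$. So Theorem 2 applies with $\beta=qd$. □

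**Example 1:** Let $R$ be the non–spin $S^2$–bundle over $\mathbb{RP}^2$ with orientable total space. It is a rational homology sphere with fundamental group $\mathbb Z_2$ and universal cover $S^2\times S^2$ (see [HK]). Let $|E_8|$ be Freedman's manifold [Fr]. For even $p>C(q,2)$ and $m\ge1$, consider the topological manifold
$$X=p\,|E_8|\ \#\ q\,(S^2\times S^2)\ \#\ m\,R .$$
Its Kirby–Siebenmann invariant vanishes. If $2q+m\ge3p$, the double cover which is non–trivial on every copy of $R$ is homeomorphic to the smooth spin manifold
$$p\,K3\ \#\ (2q+m-3p)(S^2\times S^2)\ \#\ (m-1)(S^1\times S^3).$$
Nevertheless, by Corollary 2, $X$ has no smooth structure for any value of $m$.

## 4. Characteristic surfaces with many components

In this section, the intersection form may be odd and the fundamental group is arbitrary. Applying Furuta's Theorem to a single branched cover gives estimates which involve the total genus of the branch locus. Theorem 1 allows us to use only the largest genus of a component.

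**Theorem 4:** *For all $q$ and $g$, there is a constant $C'(q,g)$ with the following property. Let $X$ be a 4–manifold with $\min(b^+,b^-)=q$. Let $F_1,\dots,F_m\subset X$ be disjoint closed connected oriented surfaces of self–intersection zero and genus at most $g$, and suppose that their complement is spin. Then*
$$|\tau(X)|\le C'(q,g).$$

*Proof.* Orient $X$ so that $b^+(X)=q$. Choose disjoint tubular neighbourhoods $F_i\times D^2$, and let $X^\circ$ be the complement of all the surfaces $F_i\times\{\pm\frac12\}$. Let $\lambda_i\in H^1(X^\circ;\mathbb Z)$ be dual to $F_i\times(-\frac12,\frac12)$.

The mod 2 reductions of the $\lambda_i$ define a cover $Y^\circ\to X^\circ$ with group $P=\mathbb Z_2^m$. It extends to a branched cover $Y\to X$. Give $Y$ an invariant metric. We verify the assumptions of Proposition 1, with $P_i=\mathbb Z_2$ and $N=2$.

*Assumption 1.* By hypothesis, $X^\circ$ has a spin structure $\mathfrak t$. Let $\mathcal L\to X^\circ$ be the flat line bundle whose holonomy along a loop $\gamma$ is $(\sqrt{-1})^{\sum_i\lambda_i(\gamma)}$. The determinant $\mathcal L^2$ of the $\mathrm{Spin}^c$ structure $\mathfrak t\otimes\mathcal L$ is associated with a character $c$ of $P$. So the pullback of $\mathfrak t\otimes\mathcal L$ satisfies assumption 1 over $Y^\circ$.

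The underlying spin structure on $Y^\circ$ is the pullback of $\mathfrak t$, twisted by the pullback of $\mathcal L$, which has holonomy in $\{\pm1\}$. A meridian of the ramification locus double covers a meridian in $X^\circ$. The pullback of either spin structure on a circle to its connected double cover is the non–bounding one, and $\mathcal L$ has holonomy $-1$ along the double cover of a meridian. The twisted spin structure therefore bounds on every meridian, and it extends over $Y$.

After multiplication by a square root of $c(h)^{\pm1}$, the action of $h\in P$ preserves this spin structure over $Y^\circ$. A lift of an isometry to the spin bundle which is defined outside a submanifold of codimension two extends uniquely. Hence the equivariant structure extends as well.

*Assumption 2.* The fixed set of each $h\ne1$ is empty or a union of surfaces with trivial normal bundle. In the fixed point formulae of [AS] for the signature operator and the Dirac operator, a fixed surface contributes a multiple of its self–intersection number. Both equivariant indices therefore vanish at every $h\ne1$. It follows that $\tau(Y)=|P|\,\tau(X)$, and that the index of the Dirac operator is $p=-\tau(X)/8$ times the regular representation.

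*Assumption 3.* We have $\dim H^+(Y)^P=q$ and $\dim H^+(Y)^{P^I}=b^+(Y_I)$, where $Y_I=Y/P^I$. The double cover of a disc branched at two points is an annulus. So $Y_I$ is assembled from

- $2^{|I|}$ copies of the complement of $\bigcup_{i\in I}F_i\times\operatorname{int}D^2$ in $X$, each with $b^+\le q$, and
- copies of $F_i\times S^1\times[0,1]$, whose intersection forms vanish.

These pieces are glued along $|I|\,2^{|I|}$ manifolds $F_i\times S^1$, each with first Betti number at most $2g+1$. By the Mayer–Vietoris sequence, the classes coming from the pieces form a subspace of $H_2(Y_I;\mathbb R)$ of codimension at most $|I|\,2^{|I|}(2g+1)$. A positive definite subspace of this subspace has dimension at most $2^{|I|}q$. For $|I|\le q$, we obtain
$$b^+(Y_I)\le2^{|I|}\bigl(q+|I|(2g+1)\bigr)\le2^{q+1}q(g+1).$$

Proposition 1 now gives $|\tau(X)|<16\,k_0\bigl(q,2,2^{q+1}q(g+1)\bigr)$. □

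**Corollary 4:** *Suppose that $X$ is obtained from a spin 4–manifold by removing any number of disjoint copies of $T^2\times D^2$ and gluing them back by arbitrary diffeomorphisms. Then*
$$|\tau(X)|\le C'\bigl(\min(b^+(X),b^-(X)),1\bigr).$$

*Proof.* The complement of the new core tori is spin, so Theorem 4 applies with $g=1$. □

For even manifolds of this kind, the bound depends neither on the number nor on the orders of the torsion summands of $H_1(X;\mathbb Z)$.

**Remark 1:** The dependence on $g$ in Theorem 4 cannot be removed. The intersection form of $\mathbb{CP}^2\#(8p+1)\overline{\mathbb{CP}}{}^2$ is $\langle1\rangle\oplus\langle-1\rangle\oplus pE_8$. The characteristic class $(1,1,0)$ has square zero, and a connected surface representing it has spin complement. The proof of Theorem 4 then produces maps as in Theorem 1 with $q=m=1$ and arbitrarily large $k$. So the dependence on $B$ in Theorem 1 is also necessary. In particular, the mere existence of such an equivariant map for a spin double cover, without control of its Betti numbers, gives no bound on the signature.

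**Question:** Can $C(q,N)$ be chosen linear in $q$ and independent of $N$?
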